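\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Large deviations of the tree length for general $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tails of the total length $\ell_n$ of a $\Lambda$-coalescent tree with $n$ leaves. For the upper tail we give a function $J_n$, defined explicitly in terms of the merger rates, such that $-\log \PP(\ell_n>y)$ and $J_n(y)$ differ by at most $C\log(2+J_n(y))$. This holds for all $\Lambda$, $n$ and $y$ with one absolute constant $C$, and the order of the error is optimal. For the lower tail of coalescents without a dust component we obtain the logarithmic asymptotics in terms of a covering problem. No regular variation is assumed. The results quantify, in its full generality, the law of large numbers of Diehl and Kersting and extend it to all exponential moments. The proofs use exponential super- and submartingales and an approximate log-concavity of the tail.
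\end{abstract}

\section{Introduction and main results}

The $\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa} model genealogies in which many ancestral lines may merge at once. In the infinite sites model the number of mutations seen in a sample is Poisson with mean proportional to the total length of the tree. For coalescents without a dust component this length obeys a law of large numbers. In this paper we determine how unlikely deviations from that law are, in both directions.

Let $\Lambda$ be a finite, non-zero measure on $[0,1]$. When $b$ lineages are present, each group of $k\ge2$ of them merges at rate
\[ \lambda_{b,k}:=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\,\Lambda(dp)\ . \]
Let $N_n(s)$ be the number of lineages at time $s$, starting from $N_n(0)=n\ge 2$. This Markov process jumps from $b$ to $b-j$ at rate
\[ q_{b,j}:=\binom b{j+1}\lambda_{b,j+1}\ ,\quad 1\le j<b\ , \]
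until it is absorbed in $1$ at time $\tilde\tau_n$. The total length of the tree is
\[ \ell_n:=\int_0^{\tilde\tau_n}N_n(s)\,ds\ . \]
We write $\lambda(b):=\sum_jq_{b,j}$ for the jump rate and $\mu(b):=\sum_jjq_{b,j}$ for the rate of decrease. For real $x\ge2$ let
\[ \mu(x):=\int_{[0,1]}\big(xp-1+(1-p)^x\big)\frac{\Lambda(dp)}{p^2}\ ,\quad \kappa(x):=\frac{\mu(x)}x\ ,\quad I(x):=\int_2^x\frac{ds}{\kappa(s)}\ . \]
The coalescent has no dust component if $\int p^{-1}\Lambda(dp)=\infty$. Under this condition Diehl and Kersting \cite[Theorem 1]{DK} proved that
\begin{equation}\label{LLN}
\ell_n/I(n)\to1\quad\text{in } L_1\ .
\end{equation}
This had been conjectured by Berestycki, Berestycki and Limic \cite{BBL}, who obtained convergence in probability for coalescents coming down from infinity. The Kingman and Bolthausen-Sznitman cases go back to Watterson \cite{Wa} and Drmota et al.\ \cite{Dr}. Fluctuations for Beta-coalescents are treated in \cite{Dr,Ke}.

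\paragraph{Notation.} We write $a_n\asymp b_n$ if $a_n/b_n$ is eventually bounded away from $0$ and $\infty$. The words increasing and decreasing are meant in the weak sense.

\medskip
Our first and principal result concerns the upper tail. For $0\le\theta<\lambda(b)/b$ let $u_b(\theta)$ be the solution $u\ge0$ of
\begin{equation}\label{defu}
\sum_{j=1}^{b-1}q_{b,j}\big(1-e^{-ju}\big)=\theta b\ ,
\end{equation}
and let $u_b(\theta):=\infty$ for $\theta\ge\lambda(b)/b$. Put
\[ U_n(\theta):=\sum_{b=2}^nu_b(\theta)\ ,\qquad J_n(y):=\sup_{\theta\ge0}\big(\theta y-U_n(\theta)\big)\ . \]

\begin{Theorem}\label{Thm1}
There is an absolute constant $C$ such that for every $\Lambda$, every $n\ge2$ and every $y\ge0$
\[ \big|\log\PP(\ell_n>y)+J_n(y)\big|\le C\log\big(2+J_n(y)\big)\ . \]
\end{Theorem}

\noindent
To see where \eqref{defu} comes from, note that the numbers $h_b=\EE[e^{\theta\ell_b}]$ solve $\sum_jq_{b,j}(1-h_{b-j}/h_b)=\theta b$. If $\log h$ had constant slope $u$ over the range of one jump, this would be \eqref{defu}. Since $u_b'(0)=1/\kappa(b)$, the function $J_n$ vanishes exactly up to the point $\sum_{b=2}^n1/\kappa(b)=I(n)+O(1)$. The theorem gives $-\log\PP(\ell_n>y_n)\sim J_n(y_n)$ whenever $J_n(y_n)\to\infty$, so it covers moderate, large and very large deviations at once. Dust is allowed, and $\Lambda$ may vary with $n$.

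The order of the error cannot be improved. For $n=2$ and $\Lambda([0,1])=1$ we have $-\log\PP(\ell_2>y)=y/2$, while $J_2(y)=y/2-1-\log(y/2)$ for $y\ge2$.

We know of no earlier tail estimates for $\ell_n$ with general $\Lambda$. Depperschmidt, Pfaffelhuber and Scheuringer \cite{DPS} obtained large deviations for the tree top of the Kingman coalescent. V\'echambre \cite{Ve} did so for the absorption time of Beta-coalescents, using Laplace transforms of integral functionals of $N_n$. In the presence of dust, $\ell_n/n$ converges in law to the exponential functional of a subordinator (M\"ohle \cite{Mo}). For such functionals Rivero \cite{Ri} found the logarithmic tail asymptotics, and Haas \cite{Ha} and Minchev and Savov \cite{MS} found exact equivalents, under growth conditions on the Laplace exponent. The comparison with a constant slope is also the guiding idea of \cite{Ha}.

\paragraph{Examples.} Let $x>1$.

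(i) Let $\mu$ be regularly varying with exponent $1<\alpha\le2$. This includes every $\Lambda$ with $\Lambda(\{0\})>0$. Then
\[ -\log\PP\big(\ell_n>xI(n)\big)\sim\theta^*(x-1)I(n)\ ,\qquad\theta^*:=\min_{b\ge2}\frac{\lambda(b)}b>0\ . \]
This is the cost of collecting the whole excess length by waiting in a single state. For the Beta$(2-\alpha,\alpha)$-coalescent $\theta^*=1/2$.

(ii) For the Bolthausen-Sznitman coalescent, where $\Lambda$ is uniform, even the speed depends on $x$:
\[ -\log\PP\Big(\ell_n>\frac{xn}{\log n}\Big)\sim\frac xe\,\frac{n^{1-1/x}}{\log n}\ . \]

Next we turn to the lower tail. In the Kingman case $\Lambda=\delta_0$ it is explicit, namely $\PP(\ell_n\le y)=(1-e^{-y/2})^{n-1}$. In all other cases short trees are produced by large mergers. To an interval $[a,b]$ with $2\le a<b$ we assign the cost
\[ W(a,b):=\log\Big(1+\frac{\kappa(b)}{\Lambda([1-a/b,1])}\Big)\in(0,\infty]\ . \]
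For $0<x<1$ we call finitely many intervals $[a_i,b_i]\subset[2,n]$ \emph{$x$-admissible} if
\[ \int_{[2,n]\setminus\bigcup_i[a_i,b_i]}\frac{ds}{\kappa(s)}\le xI(n)\ . \]
Let $H_n(x)$ be the infimum of $\sum_iW(a_i,b_i)$ over all such families.

\begin{Theorem}\label{Thm2}
Assume that the coalescent has no dust component and that $\Lambda((0,1])>0$. Let $0<x'<x<x''<1$. Then for large $n$
\[ (1-\delta_n)H_n(x'')\le-\log\PP\big(\ell_n\le xI(n)\big)\le(1+\delta_n)H_n(x') \]
with $\delta_n=O(\log\log\kappa(n)/\log\kappa(n))$. If $\mu$ is regularly varying with exponent $1\le\alpha<2$, one may take $\delta_n=O(1/\log\kappa(n))$. In all cases $H_n(x)$ eventually lies between positive multiples of $\log\kappa(n)$ and $\log^2\kappa(n)$.
\end{Theorem}

\noindent
Intuitively, $N_n$ spends a time of order $1/\kappa(b)$ at the scale $b$. So $e^{-W(a,b)}$ is roughly the chance that one merger skips the interval $[a,b]$, together with the length that would have been collected there. In contrast to Theorem \ref{Thm1}, this is an asymptotic statement for fixed $x$. The margins $x'$ and $x''$ allow for jumps of the rate, which do occur.

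\paragraph{Examples.} Let $\bar p$ be the largest point in the support of $\Lambda$, and let $0<x<1$.

(iii) Suppose there is no dust and $\mu$ is regularly varying with exponent $1\le\alpha<2$. If $h\in\mathbb N$ and $(1-\bar p)^{(2-\alpha)h}<x<(1-\bar p)^{(2-\alpha)(h-1)}$, where $0^0=1$, then
\[ \PP\big(\ell_n\le xI(n)\big)\asymp\kappa(n)^{-h}\ . \]
For Beta$(2-\alpha,\alpha)$-coalescents the order is $n^{1-\alpha}$ if $\alpha>1$, and $1/\log n$ if $\alpha=1$.

(iv) If $\Lambda(\{0\})>0$ and $0<\bar p<1$, then
\[ -\log\PP\big(\ell_n\le xI(n)\big)\sim\frac{(1-x)^2}{2|\log(1-\bar p)|}\log^2n\ . \]
Thus both orders at the end of Theorem \ref{Thm2} are attained.

\medskip
Our estimates contain \eqref{LLN} in the following stronger form.

\begin{Theorem}\label{Thm3}
If the coalescent has no dust component, then $\EE[\exp(s\ell_n/I(n))]\to e^s$ for every real $s$. In particular $\ell_n/I(n)\to1$ in $L_p$ for every $p<\infty$.
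\end{Theorem}

Let us comment on the methods. We first show that $U_n(\theta)$ approximates $\log\EE[e^{\theta\ell_n}]$, by correcting $\exp(U_b(\theta))$ so that it yields super- and submartingales. The main difficulty is that, without regularity of $\Lambda$, the slopes $u_b(\theta)$ may change abruptly with $b$. For the same reason the G\"artner-Ellis argument is not available for passing to tails. Instead we prove that $\PP(\ell_n>y)$ is log-concave in $y$ up to a logarithmic error, by a path switching argument in the spirit of Karlin and McGregor \cite{KM}. Theorem \ref{Thm2} follows the principle of few big jumps, familiar from heavy-tailed random walks (see e.g.\ \cite{RBZ}), except that here the number of jumps may diverge.

Section 2 collects properties of the rates, and Section 3 contains the general estimates. The theorems and the examples are proved in Sections 4 to 6.

\section{Properties of the rate functions}

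Multiplying $\Lambda$ by a constant only changes the unit of time, so we assume $\Lambda([0,1])=1$ from now on. In Sections 2 to 4 the letter $C$ denotes absolute constants.

By the binomial theorem, for $0\le w\le1$,
\begin{equation}\label{B}
\sum_jq_{b,j}\,j(j+1)(1-w)^{j-1}=b(b-1)B_b(w)\ ,\quad B_b(w):=\int(1-pw)^{b-2}\,\Lambda(dp)\ .
\end{equation}
Note that $B_b(w)\le1$ is decreasing in $b$ and in $w$. The case $w=0$ gives
\begin{equation}\label{mom}
\sum_jj^2q_{b,j}\le b^2\ ,\qquad\sum_{j\ge\delta b}q_{b,j}\le\delta^{-2}\ ,\qquad\mu(b)\ge b-1\ .
\end{equation}
The relation $\lambda_{b-1,k}=\lambda_{b,k}+\lambda_{b,k+1}$ yields, for $b\ge3$ and any $f$ with $f(0)=0$,
\begin{equation}\label{cons}
\sum_jq_{b-1,j}f(j)=\sum_jq_{b,j}\Big[\Big(1-\frac{j+1}b\Big)f(j)+\frac{j+1}bf(j-1)\Big]\ .
\end{equation}
The function
\[ \Phi_b(w):=\sum_jq_{b,j}\big(1-(1-w)^j\big)\ ,\quad 0\le w\le1\ , \]
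is strictly increasing and concave, and $\Phi_b(1)=\lambda(b)$. We put $w_b(\theta):=1-e^{-u_b(\theta)}$, so that $\Phi_b(w_b(\theta))=\theta b$. Both $w_b$ and $u_b$ are convex on $[0,\lambda(b)/b)$ and vanish at $0$. By \eqref{cons},
\begin{equation}\label{diff}
\Phi_b(w)-\Phi_{b-1}(w)=\frac wb\sum_jq_{b,j}(j+1)(1-w)^{j-1}\ .
\end{equation}
In particular $\Phi_b(w)\ge w\lambda(b)\ge w\lambda(2)=w$.

Until the end of the proof of Proposition \ref{Prp2} we fix $n$ and $\theta>0$ with $U_n(\theta)<\infty$. We abbreviate $u_c=u_c(\theta)$, $w_c=w_c(\theta)$ and $z_c=1-w_c=e^{-u_c}$.

\begin{Lemma}\label{Lmm1}
For $2\le c\le b\le n$
\[ w_b(\theta c/b)\le w_c\le\frac{b(b-1)}{c(c-1)}\,w_b(\theta c/b)\le\frac{b-1}{c-1}\,w_b\ . \]
\end{Lemma}

\begin{proof}
For $0\le w\le1$ we have $(1-w+2w/b)^j\ge(1-w)^j+\frac{j+1}bw(1-w)^{j-1}$. So \eqref{diff} gives $\Phi_b(w(1-2/b))\le\Phi_{b-1}(w)\le\Phi_b(w)$, and by iteration
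\[ \Phi_b\Big(w\frac{c(c-1)}{b(b-1)}\Big)\le\Phi_c(w)\le\Phi_b(w)\ . \]
Taking $w=w_c$ gives the first two inequalities. The last one is due to convexity.
\end{proof}

When a state $b\le n$ is under consideration we drop its index from $q_{b,j}$, $u_b$, $w_b$, $z_b$, and write
\[ t:=\theta b\ ,\quad m:=bu\ ,\quad\omega:=w/z\ge u\ ,\quad R:=\sum_jq_j\,g(ju)\ ,\quad\text{where } g(x):=1-e^{-x}-xe^{-x}\ . \]
The function $g$ is increasing, $g(x)/x^2$ is decreasing with limit $1/2$ at $0$, and $g(1)>1/4$. Let $c_0:=1/32$ and $c_1:=2^{-9}$. We call $b$ \emph{steep} if
\[ w\Phi_b'(w)=\omega\sum_jq_jjz^j\ge c_0t\ , \]
and \emph{flat} otherwise.

\begin{Lemma}\label{Lmm2}
{\em (i)} $R\le\min(t,m^2/2)$ and $t\ge\max(w,m/(2+m))$. If $b$ is flat, then $R\ge t/2$.

{\em (ii)} For $0\le v\le w$ we have $\binom j2v^2(1-v)^{j-2}\le g(ju)$. In particular $\sum_jq_j\,j(j-1)z^j\le2R/\omega^2$.
\end{Lemma}

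\begin{proof}
(i) The bounds on $R$ follow from $t=R+u\sum_jq_jjz^j$ and \eqref{mom}. We noted above that $t\ge w$. By concavity and \eqref{mom}, $t\ge\frac{\mu(b)}{b-1}(1-e^{-(b-1)u})\ge1-e^{-m/2}\ge m/(2+m)$.

(ii) A binomial$(j,v)$ variable is stochastically smaller than a Poisson$(ju)$ variable, and the latter is at least $2$ with probability $g(ju)$.
\end{proof}

For real $i\ge0$ let
\[ \bar\delta(i):=u-u_b\big(\theta(1-i/b)^+\big)\ . \]
This function is increasing and concave with $\bar\delta(0)=0$. By Lemma \ref{Lmm1} we always have $u-u_{b-i}\le\bar\delta(i)$. At flat states there is a converse.

\begin{Lemma}\label{Lmm3}
Let $b$ be flat.

{\em (i)} For integers $0\le i\le c_1b$ we have $u-u_{b-i}\ge\bar\delta(i)/2$.

{\em (ii)} If $w\ge1/2$, then $n-b\le(b-1)z$.
\end{Lemma}

\begin{proof}
(i) Let $i\ge1$ and $\sigma:=i/b$. Lemma \ref{Lmm2} gives $w^2|\Phi_b''(w/2)|\le8t$, and $|\Phi_b''|$ is decreasing. By Taylor's formula
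\[ t-\Phi_b(w(1-8\sigma))\le(8c_0+256\sigma)\sigma t\le\sigma t\ . \]
Thus $\bar w:=w_b(\theta(1-\sigma))\le w(1-8\sigma)$. By Lemma \ref{Lmm1}, $w_{b-i}\le(1+4\sigma)\bar w\le(w+\bar w)/2$. Therefore
\[ u-u_{b-i}\ge\log\Big(1+\frac{w-\bar w}{2z}\Big)\ge\frac12\log\Big(1+\frac{w-\bar w}z\Big)=\frac{\bar\delta(i)}2\ . \]

(ii) Here $q_1\le\Phi_b'(w)\le t/16$, and by concavity $\lambda(b)\le t(1+z/16)$. For $b<c\le2b-1$, formula \eqref{diff} with $w=1$ gives
\[ \lambda(c)-\lambda(c-1)=(c-1)\lambda_{c,2}\le2(b-1)\lambda_{b,2}=4q_1/b\le t/(4b)\ . \]
For $i:=\lceil(b-1)z\rceil\ge bz/2$ it follows that $\lambda(b+i)\le t(1+z/16+i/(4b))\le\theta(b+i)$. Since $U_n(\theta)<\infty$, this forces $n\le b+i-1$.
\end{proof}

The following sequence will compensate the rapid growth of $u_b$ at flat states:
\[ \Gamma_b:=B_b(w_b)\,\zeta_b^2\,e^{-2w_b}\ ,\qquad\zeta_b:=1-\frac{b-1}{n-1}\,w_b\ ,\qquad2\le b\le n\ . \]
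Here $z_b\le\zeta_b\le1$, and $\zeta_b$ is decreasing by Lemma \ref{Lmm1}.

\begin{Lemma}\label{Lmm4}
{\em (i)} For $2\le c\le b$ we have $e^{-2}(z_cB_b(w_c))^2\le\Gamma_c\le1$.

{\em (ii)} If moreover $b$ is flat and $w_c\le w$, then $\Gamma_c/\Gamma_b\ge z_cB_b(w_c)/(zB_b(w))$.

{\em (iii)} For $T\ge3$ we have $\sum_{3\le b\le\min(n,T/\theta)}\log^+(\Gamma_b/\Gamma_{b-1})\le C\log T$.
\end{Lemma}

\begin{proof}
(i) This follows from $B_c\ge B_b$ and $\zeta_c\ge z_c$.

(ii) We have $z_c/z=1+(w-w_c)/z$. If $w\le1/2$, this is at most $e^{2(w-w_c)}$. If $w>1/2$, it is at most $(\zeta_c/\zeta_b)^2$, because by Lemma \ref{Lmm3} (ii)
\[ \frac{\zeta_c}{\zeta_b}=1+\frac{(b-1)w-(c-1)w_c}{n-b+(b-1)z}\ge1+\frac{w-w_c}{2z}\ . \]
Together with $B_c\ge B_b$ this gives the claim.

(iii) Only states with $w':=w_{b-1}>w$ contribute. By Lemmas \ref{Lmm1} and \ref{Lmm2}, $w'-w\le w/(b-2)\le\min(1,\theta b)/(b-2)$. So the factors $e^{-2w_b}$ contribute at most $C\log T$, and it suffices to show that
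\begin{equation}\label{Bincr}
B_b(w)\le(1+Cb^{-3/2})B_{b-1}(w')\ .
\end{equation}
Since $\Phi_b(w')>\theta b$ and $\Phi_{b-1}(w')=\theta(b-1)$, formulas \eqref{diff} and \eqref{B} give
\[ \frac{w'}b\le\frac{\Phi_b(w')}b\le\Phi_b(w')-\Phi_{b-1}(w')\le w'(b-1)B_b(w')\ . \]
Hence $B_{b-1}(w')\ge b^{-2}$, which settles \eqref{Bincr} for bounded $b$. For $b\ge4$ and $y:=pw$, convexity and $p(w'-w)\le y/(b-2)$ yield
\[ (1-pw')^{b-3}\ge(1-y)^{b-4}(1-2y)=(1-y)^{b-2}-y^2(1-y)^{b-4}\ . \]
The last term is at most $Cb^{-3/2}(1-y)^{b-2}$ if $y\le b^{-3/4}$, and at most $Cb^{-4}$ otherwise. Integrating, we get $(1-Cb^{-3/2})B_b(w)\le(1+Cb^{-2})B_{b-1}(w')$, and \eqref{Bincr} follows.
\end{proof}

\section{Some general estimates}

In the next two propositions $\eps_0>0$ is a sufficiently small absolute constant.

\begin{Proposition}\label{Prp1}
If $U_n(\theta)<\infty$ and $0<\eps\le\eps_0$, then
\[ \log\EE\big[e^{(1-\eps)\theta\ell_n}\big]\le(1-\eps)U_n(\theta)+C\log(1/\eps)\ . \]
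\end{Proposition}

\begin{Proposition}\label{Prp2}
If $U_n(\theta)<\infty$ and $0<\eps\le\eps_0$, then
\[ \log\EE\big[e^{(1+\eps)\theta\ell_n}\big]\ge(1+\eps)U_n(\theta)-C\log(1/\eps)\ . \]
\end{Proposition}

Both proofs use the same perturbation of the slopes. We first choose a large absolute constant $A$ and then $\eps_0$, depending on $A$. Let $L:=\log(1/\eps)$, $M:=\eps^{-2}$, $T:=\eps^{-6}$ and, with $t=\theta b$,
\[ v=v_b:=\frac Ab\max\big\{L\min(t,1/t),\ \min(t,1,T/t)\big\}\ . \]
Then $v_b/\theta$ is a decreasing function of $t$, and comparison with an integral gives
\begin{equation}\label{sumv}
\sum_bv_b\le A(2L+2+\log T)\le CL\ .
\end{equation}
We also set $r:=(1+1/m)R/t$.

\begin{Lemma}\label{Lmm5}
Suppose that $u\ge v$ at the state $b$.

{\em (i)} We have $t\ge1/2$. If $t\le T$, then $m\ge bv\ge A/2$.

{\em (ii)} If $m\le M$, then $bv\ge Ar/4$ and $r^2/(1+m)\le8/A$.
\end{Lemma}

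\begin{proof}
(i) If $t<1/2$, then Lemma \ref{Lmm2} (i) gives $m<2$ and $m\le4t<bv$, contrary to the assumption. The rest follows from the definition of $v$.

(ii) If $t\le T$, then $r\le2$, and the claim follows from (i). If $t>T$, then $r\le(m^2+m)/(2t)\le M^2/t\le\eps^2$, while $bv\ge AT/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prp1}]
(i) \emph{The test function.} Let $\gamma:=1-\eps$, $K:=320$, $\tilde\Gamma_b:=\max(\Gamma_b,\eps^{12})$ and
\[ V_b:=\sum_{3\le c\le\min(b,T/\theta)}\log^+\big(\tilde\Gamma_{c-1}/\tilde\Gamma_c\big)\ . \]
This sequence is increasing, and $V_n\le CL$ by Lemma \ref{Lmm4} (iii). Moreover
\begin{equation}\label{V}
e^{-(V_b-V_c)}\le\min\big(1,\tilde\Gamma_b/\tilde\Gamma_c\big)\quad\text{for }2\le c\le b\le T/\theta\ .
\end{equation}
Put $h_b:=\exp\big(\gamma\sum_{c=2}^b(u_c+v_c)+\gamma KV_b\big)$, so $h_1=1$, and define $D_j$ by $h_{b-j}/h_b=e^{-\gamma D_j}$. We shall prove that for $2\le b\le n$
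\begin{equation}\label{super}
\sum_jq_j\big(1-e^{-\gamma D_j}\big)\ge\gamma t\ .
\end{equation}
Then $h_{N_n(s)}\exp(\gamma\theta\int_0^sN_n)$, stopped at $\tilde\tau_n$, is a positive supermartingale. Hence $\EE[e^{\gamma\theta\ell_n}]\le h_n$, and the claim follows by \eqref{sumv}.

Each of the following two conditions implies \eqref{super}:
\begin{equation}\label{cond1}
\sum_jq_j\big(e^{-D_j}-z^j\big)\le0\ ,\qquad\qquad\mathcal E:=\sum_jq_j\big(e^{-D_j}-z^j\big)^+\le\eps R/8\ .
\end{equation}
Indeed, for $d\ge0$
\[ \frac{1-e^{-\gamma d}}\gamma=1-e^{-d}+\int_0^d(e^{-\gamma s}-e^{-s})\,ds\ge1-e^{-d}+\eps g(d)\ , \]
which settles the first condition. For the second one we use $g(x)\le4g(d)+6(e^{-d}-e^{-x})$ for $0\le d\le x$. This is clear if $d\ge\min(1,x/2)$, and otherwise $e^{-d}-e^{-x}\ge(1-e^{-x})/(2e)$. With $x=ju$ and $d=\min(D_j,ju)$ we find that the left-hand side of \eqref{super} is at least $\gamma(t-\mathcal E+\eps(R-6\mathcal E)/4)\ge\gamma t$.

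If $u\le v$, then $D_j\ge jv\ge ju$, and we are done. From now on let $u>v$.

\smallskip
(ii) \emph{Steep states.} By Lemma \ref{Lmm1} and convexity, $w_{b-i}\ge w-ti/(b\Phi_b'(w))$. Hence $z_{b-i}\le z+wi/(c_0b)$. We claim that $P_j:=z_bz_{b-1}\cdots z_{b-j+1}$ satisfies
\begin{equation}\label{Pj}
P_j-z^j\le C_1\,g(ju)/(b\omega)
\end{equation}
with an absolute constant $C_1$ not depending on $A$. This is trivial for $j=1$. For $2\le j\le c_0b/2$, Lemma \ref{Lmm2} (ii) gives
\[ P_j-z^j\le z\,\frac{j(j-1)w}{c_0b}\,(1-w/2)^{j-2}\le\frac{8g(ju)}{c_0b\omega}\ . \]
Let $j>c_0b/2$. If $bw\le1$, then $P_j-z^j\le zjw\le2(jw)^2/(c_0b\omega)$ and $(jw)^2\le4g(ju)$. If $bw>1$, then $P_j\le z(1-w/2)^{\lfloor c_0b/2\rfloor}\le Cz/(bw)$ and $g(ju)\ge g(c_0/2)$. This proves \eqref{Pj}.

We have $e^{-D_j}\le P_je^{-jv}$. If $m>M$, then \eqref{Pj} gives $\mathcal E\le C_1\eps^2R$, and we are done. If $m\le M$, we use
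\[ \sum_jq_j\big(e^{-D_j}-z^j\big)\le e^{-v}\frac{C_1R}{b\omega}-\sum_jq_jz^j\big(1-e^{-jv}\big)\ . \]
Let $v':=\min(1-e^{-v},c_0t\omega/(2R))$. Then $1-e^{-jv}\ge jv'-\binom j2v'^2$. By steepness and Lemma \ref{Lmm2} (ii) the last sum is at least
\[ \frac{v'c_0t}\omega-\frac{v'^2R}{\omega^2}\ge\frac{v'c_0t}{2\omega}\ge\min\Big(e^{-v}\frac{vc_0t}{2\omega},\frac{c_0^2t^2}{4R}\Big)\ge e^{-v}\frac{Ac_0^2}{32}\,\frac R{b\omega}\ . \]
In the last step we used Lemma \ref{Lmm5} (ii), which gives $vt\ge AR/(4b)$ and $t^2/R\ge AR/(8m)$. For large $A$ the first condition in \eqref{cond1} holds.

\smallskip
(iii) \emph{Flat states: preparations.} Now $R\ge t/2\ge1/4$. For each $j$ let $c(j)$ minimise $u_c$ over $\max(2,b-j)\le c\le b$, and let $\delta_j:=u-u_{c(j)}$. Then $0\le\delta_j\le\bar\delta(j)$ and
\begin{equation}\label{Dj}
e^{-D_j}\le z^j\exp\big(j\delta_j-jv-K(V_b-V_{c(j)})\big)\ .
\end{equation}
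Set $\pi_j:=q_jj(j+1)z^j/(b(b-1))$ and $\mathcal M(\delta):=\sum_j\pi_je^{j\delta}$. By \eqref{B}, $\mathcal M(\delta_j)=z_{c(j)}B_b(w_{c(j)})$. For every $\chi>0$
\begin{equation}\label{level}
\sum_j\pi_je^{j\delta_j}\min\big(1,\chi^2/\mathcal M(\delta_j)^2\big)\le5\chi\ .
\end{equation}
To see this, note that the sum of $\pi_je^{j\delta_j}$ over all $j$ with $\mathcal M(\delta_j)\le s$ is at most $s$, by bounding each $\delta_j$ by the largest of them. So the indices with $\mathcal M(\delta_j)\le\chi$ contribute at most $\chi$, and those with $2^k\chi<\mathcal M(\delta_j)\le2^{k+1}\chi$, $k\ge0$, contribute at most $2^{1-k}\chi$.

\smallskip
(iv) \emph{Flat states with $t>T$ or $\Gamma_b\le\eps^{12}$.} For $j\le\eps^2b$, Lemma \ref{Lmm1} gives $D_j\ge j\,u_b(\theta(1-\eps^2))$. By \eqref{defu} these indices contribute at most $\eps^2t$ to $\mathcal E$. If $t>T$, the others contribute at most $\eps^{-4}\le\eps^2t$, by \eqref{mom}. If $t\le T$ and $\Gamma_b\le\eps^{12}$, then \eqref{Dj}, \eqref{V} and Lemma \ref{Lmm4} (i) give for $j>\eps^2b$
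\[ q_je^{-D_j}\le\eps^{-4}\pi_je^{j\delta_j}\min\big(1,e^2\eps^{12}/\mathcal M(\delta_j)^2\big)\ . \]
By \eqref{level} these terms sum to at most $5e\eps^2$. In both cases $\mathcal E\le C\eps^2t\le\eps R/8$.

\smallskip
(v) \emph{Flat states with $t\le T$ and $\Gamma_b>\eps^{12}$.} Let $Z$ be a random variable with weights $\pi_j/\mathcal M(0)$, and let $\rho:=\EE[Z]$. Then $\mathcal N(\delta):=\mathcal M(\delta)/\mathcal M(0)\ge e^{\rho\delta}$ by Jensen's inequality. By \eqref{V} and Lemma \ref{Lmm4} (ii), $e^{-(V_b-V_{c(j)})}\le1/\mathcal N(\delta_j)$. In view of \eqref{Dj}, the first condition in \eqref{cond1} follows if $\EE[f(Z)]\le0$, where
\[ f(j):=\frac{e^{j\delta_j-jv}\mathcal N(\delta_j)^{-K}-1}{j(j+1)}\ . \]
Clearly $f(j)\le0$ for $j\le K\rho$. Let $d:=\bar\delta(2\rho)$.

Consider $j\le2\rho$. If $j\le c_1b$, then $\delta_j\ge\bar\delta(j)/2\ge jd/(4\rho)$ by Lemma \ref{Lmm3} (i) and concavity. Thus $e^{j\delta_j}\mathcal N(\delta_j)^{-K}\le e^{-(K-2)\rho\delta_j}\le e^{-40jd}$. If $j>c_1b$, then $jv\ge Ac_1/2\ge1$ by Lemma \ref{Lmm5} (i). In both cases
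\[ f(j)\le-\frac{\min(1,40jd)}{4j^2}\le-\frac{\min(1,80\rho d)}{16\rho^2}\ . \]
For $j>K\rho$ concavity gives $\delta_j\le jd/(2\rho)$, and so
\[ f(j)\le\frac{\min(1,j\delta_j)}{j^2}\,\frac{e^{j\delta_j}}{\mathcal N(\delta_j)^2}\le\frac{\min(K^{-2},\rho d/2)}{\rho^2}\,\frac{e^{j\delta_j}}{\mathcal N(\delta_j)^2}\ . \]
Now $\PP(Z\le2\rho)\ge1/2$, and \eqref{level} applies with $\chi=\mathcal M(0)$. We obtain
\[ \rho^2\,\EE[f(Z)]\le-\tfrac1{32}\min(1,80\rho d)+5\min(K^{-2},\rho d/2)\le0\ . \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prp2}]
(i) \emph{The test function.} Let $\beta:=1+\eps$ and $h_b:=\exp\big(\beta\sum_{c=2}^b(u_c-v_c)^+\big)$. Define $D_j$ by $h_{b-j}/h_b=e^{-\beta D_j}$. We prove by induction on $b$ that
\begin{equation}\label{sub}
S_b:=\sum_jq_j\big(1-e^{-\beta D_j}\big)\le\beta t\ .
\end{equation}
We may assume $\EE[e^{\beta\theta\ell_n}]<\infty$. Then \eqref{sub} makes $h_{N_n(s)}\exp(\beta\theta\int_0^sN_n)$, stopped at $\tilde\tau_n$, a submartingale dominated by $h_ne^{\beta\theta\ell_n}$. Hence $\EE[e^{\beta\theta\ell_n}]\ge h_n$, and the claim follows by \eqref{sumv}.

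If $u\le v$, then $h_b=h_{b-1}$. For $b=2$ this gives $S_b=0$. For $b\ge3$ we apply \eqref{cons} to the increasing function $f(j)=1-h_{b-1-j}/h_{b-1}$ and get $S_b=\sum_jq_jf(j-1)\le S_{b-1}\le\beta t$.

From now on let $u>v$. For $d\ge0$ we have $1-e^{-\beta d}\le\beta(1-e^{-d})-\eps g(d)$. Taking $d=D_j$ or $d=\max(D_j,ju)$, we see that each of the conditions
\begin{equation}\label{cond2}
\sum_jq_j\big(e^{-D_j}-z^j\big)\ge0\ ,\qquad\qquad\mathcal E:=\sum_jq_j\big(z^j-e^{-D_j}\big)^+\le\eps R/2
\end{equation}
implies \eqref{sub}.

\smallskip
(ii) \emph{A general bound.} Since $ze^v<1$ and $v_c\ge v$ for $c\le b$,
\[ e^{-D_j}\ge z^je^{jv}\prod_{i=0}^{j-1}\min(1,z_{b-i}/z)\ . \]
By Lemma \ref{Lmm1}, $z_{b-i}/z\ge1-\omega i/(b-1-i)$. So for $j\le b/2$ the product is at least $1-\omega j(j-1)/b$. For $j>b/2$ we have $8j(j-1)\ge b^2$. With $\sigma:=\omega/b+8/b^2$ we get for all $j$
\begin{equation}\label{low}
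e^{-D_j}\ge z^je^{jv}\big(1-\sigma j(j-1)\big)^+\ .
\end{equation}
Note that $\sigma/\omega\le8(1+1/m)/b$ and $\sigma/\omega^2\le8(1+m)/m^2$. If $m>M$, then Lemma \ref{Lmm2} (ii) gives $\mathcal E\le2\sigma R/\omega^2\le32\eps^2R$, and we are done. So let $m\le M$.

\smallskip
(iii) \emph{Steep states.} We have
\[ e^{jv}\big(1-\sigma j(j-1)\big)^+-1\ge\frac{jv}2-(2\sigma+v\sqrt\sigma)j(j-1)\ . \]
If $\sigma j(j-1)\le1/2$, this follows from $e^{jv}\ge1+jv$. Otherwise $j-1\ge1/(2\sqrt\sigma)$, and the right-hand side is at most $-1$. By \eqref{low}, steepness, Lemma \ref{Lmm2} (ii) and Lemma \ref{Lmm5} (ii),
\[ \sum_jq_j\big(e^{-D_j}-z^j\big)\ge\frac t\omega\Big(\frac{c_0v}2-\frac{4\sigma R}{\omega t}-\frac{2v\sqrt\sigma R}{\omega t}\Big)\ge\frac{tv}\omega\Big(\frac{c_0}2-\frac{128}A-\frac{16}{\sqrt A}\Big)\ . \]
This is non-negative for large $A$.

\smallskip
(iv) \emph{Flat states.} Here $1/2\le t\le2R\le M^2\le T$, so $bv\ge A/2$. For $j\le c_1b$, Lemma \ref{Lmm3} (i) gives $e^{-D_j}\ge z^je^{jv}$. Hence, by \eqref{mom},
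\[ \mathcal E\le c_1^{-2}e^{-c_1m}\ . \]
If $t\le5c_1^{-2}$, then $m\ge bv\ge ALc_1^2/5$. For large $A$ this gives $\mathcal E\le\eps/8\le\eps R/2$. If $t>5c_1^{-2}$, then by \eqref{mom}
\[ \sum_{j\le c_1b/2}q_j\big(e^{-D_j}-z^j\big)\ge\frac vu\,e^{-c_1m/2}\sum_{j\le c_1b/2}q_j(1-z^j)\ge\frac A{2m}\,e^{-c_1m/2}c_1^{-2}\ . \]
This is at least $\mathcal E$ when $A\ge4/c_1$, so the first condition in \eqref{cond2} holds.
\end{proof}

Our last general estimate concerns $G(y):=-\log\PP(\ell_n>y)$, $y\ge0$. This function is finite, continuous and increasing, with $G(0)=0$. Let $\check G(y)$ be the infimum of the values at $y$ of all chords of $G$, so that $\check G$ is the largest convex minorant of $G$.

\begin{Proposition}\label{Prp3}
For $0\le d\le y$
\begin{equation}\label{mid}
2G(y)\le G(y-d)+G(y+d)+\log(1+2G(y))\ .
\end{equation}
Consequently $G\le\check G+\log(2+\check G)+3$.
\end{Proposition}

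\begin{proof}
(i) By a time change, $\ell_n$ is the absorption time of a chain $X$ which starts in $n$ and jumps from $b$ to $b-j$ at rate $q_{b,j}/b$. Let $X'$ be an independent copy. Put $F_b(s):=\PP(\ell_b>s)$ and $F_1:=0$. Then $F_b(s)$ is increasing in $b$, because the tree of a subsample is a subtree. For $0\le s\le y-d$ the processes
\[ Y_s:=F_{X_s}(y-s)\,F_{X'_{s+d}}(y-d-s)\ ,\qquad Y'_s:=F_{X_s}(y-d-s)\,F_{X'_{s+d}}(y-s) \]
are martingales with values in $[0,1]$. Their means are $p:=F_n(y)^2$ and $F_n(y-d)F_n(y+d)$, respectively.

Let $\tau$ be the first $s$ with $X_s\le X'_{s+d}$, and $\tau:=y-d$ if there is none. We claim that $Y'_\tau\le\sup_sY_s$. If the two chains have not crossed, then $X_\tau>X'_y$ and
\[ Y'_\tau=F_{X'_y}(d)\le1_{\{X'_y>1\}}F_{X_\tau}(d)=Y_\tau\ . \]
If they cross at $\tau=0$, then $X_0=X'_d=n$ and $Y'_0=Y_0$. If they cross at $\tau>0$, then $X_\tau\le X'_{\tau+d}\le X'_{(\tau+d)-}<X_{\tau-}$, and monotonicity gives
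\[ Y'_\tau\le F_{X'_{(\tau+d)-}}(y-d-\tau)\,F_{X_{\tau-}}(y-\tau)=Y_{\tau-}\ . \]
By optional sampling and Doob's maximal inequality,
\[ F_n(y-d)F_n(y+d)\le\EE\big[\sup_sY_s\big]\le\int_0^1\min(1,p/x)\,dx=p\,(1+\log(1/p))\ . \]
This is \eqref{mid}.

(ii) Let $f\ge0$ be the chord of $G$ over an interval, and let $D$ be the maximum of $G-f-\log(2+f)$ there. We have to show $D\le3$. If $D>0$, it is attained at an interior point $y$. Let $y_e$ be the nearer endpoint and $y':=2y-y_e$. Then $G(y_e)=f(y_e)$ and $f(y')\le2f(y)$. So \eqref{mid} gives
\[ \log(2+f(y))+D\le\log2+\log(1+2G(y))\ . \]
Also $1+2G(y)\le3+4f(y)+2D\le(2+f(y))(4+D)$. Hence $D\le\log(8+2D)$, which implies $D\le3$.
\end{proof}

\section{Proof of Theorem 1}

Fix $y>0$, the case $y=0$ being trivial. Let $J:=J_n(y)\le y/2$ and $\eps:=\eps_0/(1+J)$. Markov's inequality and Proposition \ref{Prp1}, optimised over $\theta$, give
\[ G(y)\ge(1-\eps)J-C\log(1/\eps)\ge J-C\log(2+J)\ . \]

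For the converse let $G^*(\vartheta):=\sup_{s\ge0}(\vartheta s-G(s))$. If $\vartheta>0$ and $G^*(\vartheta)<\infty$, then $\PP(\vartheta\ell_n-G^*(\vartheta)>s)\le e^{-s}$ for $s\ge0$. Therefore
\[ \EE\big[e^{\gamma\vartheta\ell_n}\big]\le\frac{e^{\gamma G^*(\vartheta)}}{1-\gamma}\ ,\quad0<\gamma<1\ . \]
We take $\vartheta=(1+2\eps)\theta$ and $\gamma=(1+\eps)/(1+2\eps)$. Proposition \ref{Prp2} then gives
\[ G^*\big((1+2\eps)\theta\big)\ge(1+2\eps)U_n(\theta)-C\log(1/\eps) \]
whenever $U_n(\theta)<\infty$. This extends to all $\theta\ge0$, because $G^*$ is increasing and $U_n$ tends to infinity at the end of its domain. The convex function $\check G$ has a supporting line at $y$, whose slope is non-negative. Hence
\[ \check G(y)\le\sup_{\vartheta\ge0}\big(\vartheta y-G^*(\vartheta)\big)\le(1+2\eps)J+C\log(1/\eps)\le J+C\log(2+J)\ . \]
Proposition \ref{Prp3} now yields $G(y)\le J+C\log(2+J)$. \qed

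\section{Proof of Theorem 2}

We use the following facts from \cite[Lemma 1]{DK}: on $[2,\infty)$ the function $\kappa(s)$ is increasing, $\kappa(s)/(s-1)$ is decreasing, and $\kappa(s)\to\infty$ if and only if there is no dust component. Since $\kappa(2)=1/2$, they imply
\begin{equation}\label{kappa}
\tfrac12\le\kappa(s)\le\tfrac{s-1}2\ ,\qquad I(n)\ge2\log(n-1)\ ,\qquad s/\kappa(s)\le2I(n)\ \text{ for }4\le s\le n\ .
\end{equation}
Let $0<\eta<\min(x',1-x'')$ be small and $n$ large. In this section $C$ may depend on $\Lambda$ but not on $\eta$, whereas $O$-terms may depend on $\eta$ as well. The letters $r$, $L$, $\rho$ and $T$ take a new meaning.

\smallskip
(i) \emph{The relevant range.} Define $r=r_n$ by $I(r)=\eta I(n)$, and let $k:=\kappa(r)$ and $L:=2+\log(n/r)$. Then $r\to\infty$ and $k\to\infty$. With $\gamma:=(r-1)/k$ we have $1/\kappa(s)\le\min(2,\gamma/(s-1))$ for $s\le r$, and $1/\kappa(s)\ge\gamma/(s-1)$ for $s\ge r$. Therefore
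\[ \eta\gamma\log(n/r)\le\eta I(n)=I(r)\le\gamma(1+\log2k)\ . \]
It follows that $L=O(\log k)$. Since $k\le\kappa(n)\le2kn/r$, also $\log\kappa(n)\asymp\log k$.

Fix $0<\rho<1$ with $\Lambda([1-\rho,1])>0$. We always have $W(a,b)\ge\log\kappa(b)$, and $W(a,b)\le\log\kappa(b)+C$ if $a\ge\rho b$. The interval $[r,n]$ is covered by $O(L)$ intervals of the latter kind. On the other hand, every $x''$-admissible family contains an interval with $b_i>r$. Hence
\begin{equation}\label{H}
\log k\le H_n(x'')\le H_n(x)\le H_n(x')=O(L\log k)\ .
\end{equation}
This proves the last assertion of the theorem. We shall prove the two bounds with $\delta_n=O(\log L/\log k)$. This suffices: if $\mu$ is regularly varying with exponent $\alpha<2$, then $I$ is regularly varying with exponent $2-\alpha>0$, and $L$ is bounded.

\smallskip
(ii) \emph{Lower bound for the probability.} Take an $x'$-admissible family of cost at most $H_n(x')+1$. Shrinking an interval does not increase its cost. So we may remove overlaps and all parts below $r$. We obtain
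\[ n=:a_0\ge b_1>a_1\ge\dots\ge b_h>a_h\ge b_{h+1}:=r\ ,\qquad\sum_{i=0}^h\big(I(a_i)-I(b_{i+1})\big)\le x'I(n)\ , \]
with $h\le(H_n(x')+1)/\log k=O(L)$. Let $\xi:=\eta/(h+2)$, so that $1/\xi=O(\log k)$. We guide the process through alternating stages, some of which may be void.

A \emph{descent} starts at a state at most $a_i+2$ and ends on entering $[1,b_{i+1}]$. Let $f(c):=I(\max(c,(1-\xi)b_{i+1}))$. For $c>b_{i+1}$, by \eqref{mom},
\[ \sum_jq_{c,j}\big(f(c)-f(c-j)\big)\ge\frac1{\kappa(c)}\sum_{j\le\xi c}jq_{c,j}\ge\frac{\mu(c)-c/\xi}{\kappa(c)}\ge c\Big(1-\frac1{\xi k}\Big)\ . \]
By Dynkin's formula and \eqref{kappa}, the expected length collected in the descent is at most
\[ (1+o(1))\big(I(a_i+2)-I((1-\xi)b_{i+1})\big)\le(1+o(1))\big(I(a_i)-I(b_{i+1})+C\xi I(n)\big)\ . \]
In the same way, with $f(c)=\sum_{i=2}^c1/\kappa(i)$, the final descent from $[1,r]$ to $1$ has expected length at most $I(r)+2$. We require that in each of these $h+2$ descents the length exceeds its bound by at most the factor $1+\eta$. By Markov's inequality each requirement has conditional probability at least $\eta/2$.

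A \emph{leap} starts at a state at most $b_i$ and is required to reach $[1,a_i+2]$ within time $\xi/\kappa(b_i)$. It collects a length of at most $2\xi I(n)$. Let $a_i+2<c\le b_i$ and $p\ge1-a_i/b_i$. A binomial$(c,1-p)$ variable has mean at most $a_i$, and so its median is at most $a_i+1$. Hence the rate from $c$ into $[1,a_i+2]$ is at least $\frac12\Lambda([1-a_i/b_i,1])$. The leap thus succeeds with conditional probability at least $\frac\xi4e^{-W(a_i,b_i)}$.

If all requirements are met, then $\ell_n\le(x'+C\eta)I(n)\le xI(n)$ for small $\eta$. By the strong Markov property
\[ -\log\PP\big(\ell_n\le xI(n)\big)\le H_n(x')+O(h\log L)\le\Big(1+O\Big(\frac{\log L}{\log k}\Big)\Big)H_n(x')\ . \]

(iii) \emph{Ordinary and exceptional passages.} Let $n_i:=ne^{-\eta i}$, and let $i_*=O(L)$ be the first index with $n_i\le r$. Cell $i$ is the interval $(n_{i+1},n_i]$ for $i<i_*$, and cell $i_*$ is $[1,n_{i_*}]$. Consider a passage of $N_n$ through a cell $i<i_*$. Let $b$ be the entrance state, $T$ the duration, $Y$ the length collected, and $b'$ the first state below the cell. All probabilities and expectations are conditional on the past up to the entrance. The variable
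\[ Z:=b-b'-\int\mu(N_n(s))\,ds\ , \]
with the integral taken over the passage, is the terminal value of a centred martingale. Using \eqref{mom} we get
\[ \EE[T]\le n_i/\mu(n_{i+1})\le C/\kappa(n_i)\ ,\qquad\EE[Z^2]\le n_i^2\,\EE[T]\ . \]
Call the passage \emph{ordinary} if $b'>n_{i+2}$ and $Z\le\eta^2n_i$. Otherwise call it \emph{exceptional of type $(i,l)$}, where $l$ is the cell containing $b'$. Jumps from cell $i$ to $[1,n_{i+2}]$ have rate at most $4/\eta^2$ by \eqref{mom}. With Chebyshev's inequality, the passage is exceptional with probability $O(1/\kappa(n_i))$.

For an ordinary passage, $Y\ge(b-b'-\eta^2n_i)/\kappa(n_i)$ and $I(b)-I(b')\le(b-b')/\kappa(n_{i+2})$. Also $\kappa(n_i)\le(1+3\eta)\kappa(n_{i+2})$ and $b-b'\le2\eta n_i$. Hence
\begin{equation}\label{ord}
I(b)-I(b')-Y\le C\eta^2n_i/\kappa(n_i)\le C\eta\big(I(n_i)-I(n_{i+1})\big)\ .
\end{equation}

A type $(i,l)$ is \emph{short} if $n_{l+1}\ge\rho n_i$, and \emph{long} otherwise. We attach the interval $[n_{l+1},n_i]$ to a short type and $[n_{l-2},n_i]$ to a long one. For small $\eta$, long types satisfy $n_{l-2}\le\sqrt\rho\,n_i$. Let $W^*(i,l)$ be the minimum of $\sqrt r$ and the cost of the attached interval, so that $W^*(i,l)\ge\log k$. We claim that
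\begin{equation}\label{type}
\PP\big(\text{the passage is exceptional of type }(i,l)\big)\le C_\eta\,e^{-W^*(i,l)}\ .
\end{equation}
For short types this follows from the bound $O(1/\kappa(n_i))$. For long types we estimate the rate from a state $c$ in cell $i$ into $[1,n_l]$. The values $p\ge1-n_{l-2}/n_i\ge1-\sqrt\rho$ contribute at most $C\Lambda([1-n_{l-2}/n_i,1])$. For smaller $p$ we have $c(1-p)\ge e^\eta n_l$. Since $\binom cj\le\binom c2\binom{c-2}{j-2}$, these values contribute at most
\[ n^2\sup_p\,\PP\big(\mathrm{binomial}(c-2,1-p)\le n_l\big)\le e^{-\sqrt r}\ . \]
Here we used Chernoff's bound, $n_l\ge re^{-\eta}$ and $\log n=O(\log r)$. Multiplying by $\EE[T]$ gives \eqref{type}.

\smallskip
(iv) \emph{Upper bound for the probability.} Suppose that $\ell_n\le xI(n)$, and measure sets by $ds/\kappa(s)$. The intervals $[b',b]$ of all passages cover $[r,n]$. By \eqref{ord}, those of the ordinary passages have total measure at most $(x+C\eta)I(n)$. For an exceptional passage, $[b',b]\cap[r,n]$ lies in $[n_{l+1},n_i]$. In the long case the attached interval misses $[n_{l+1},n_{l-2}]$, and
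\[ I(n_{l-2})-I(n_{l+1})\le C\eta\,\frac{n_{l-2}}{\kappa(n_{l-2})}\le C\eta\big(I(n_i)-I(n_{l-2})\big)\ . \]
The intervals attached to different long passages are disjoint. So the attached intervals cover $[2,n]$ up to a set of measure $(x+C\eta)I(n)$, and they are $x''$-admissible for small $\eta$. By \eqref{H}, $H_n(x'')\le\sqrt r$. Therefore the values $W^*$ of the exceptional passages sum to at least $H_n(x'')$.

Let $\delta_n:=\log(2C_\eta(i_*+1)^2)/\log k=O(\log L/\log k)$. By \eqref{type} and the strong Markov property, a given sequence of $h$ types with this property occurs with probability at most
\[ \prod C_\eta e^{-W^*}\le e^{-(1-\delta_n)H_n(x'')}\big(C_\eta k^{-\delta_n}\big)^h\ . \]
There are at most $(i_*+1)^{2h}$ such sequences. Summing over $h\ge1$ gives
\[ \PP\big(\ell_n\le xI(n)\big)\le e^{-(1-\delta_n)H_n(x'')}\ , \]
which completes the proof. \qed

\section{Proof of Theorem 3 and of the examples}

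\begin{proof}[Proof of Theorem \ref{Thm3}]
By \eqref{mom},
\[ w\mu(b)-w^2b^2/2\le\Phi_b(w)\le w\mu(b)\ . \]
From \eqref{kappa} and $\kappa(b)\to\infty$ we get $\max_{b\le n}b/(\kappa(b)^2I(n))\to0$. So for fixed $s>0$ we have $u_b(s/I(n))\sim s/(\kappa(b)I(n))$ uniformly in $b\le n$, and thus $U_n(s/I(n))\to s$. Proposition \ref{Prp1} with $\eps=\eps_0$ yields
\[ \limsup_{n\to\infty}\,\log\EE\big[e^{s\ell_n/I(n)}\big]\le s+C\quad\text{for all }s>0\ , \]
with $C$ independent of $s$. This gives uniform integrability for large $n$, and $\PP(\ell_n>xI(n))\to0$ for $x>1$. For $x<1$ we have $\PP(\ell_n\le xI(n))\to0$, by Theorem \ref{Thm2} or by the explicit formula in the Kingman case. The claim follows.
\end{proof}

\paragraph{Example (i).} The binomial theorem gives
\[ (1-w)\Phi_b(w)=w\mu(b)-\int\big(bpw-1+(1-pw)^b\big)\frac{\Lambda(dp)}{p^2}\ . \]
Let $m:=\max(2,bw)$. The bracket is at most $mp-1+e^{-mp}$, and $e^{-mp}\le(1-p)^m+mp^2/2$. So the integral is at most $\mu(m)+m/2\le2\mu(m)$. For $w=a/\kappa(b)$ with fixed $a>0$ this is $o(b)$, because $m=o(b)$ and $\kappa$ is regularly varying with positive exponent. Hence $\Phi_b(a/\kappa(b))\sim ab$.

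It follows that $\lambda(b)/b\to\infty$, so the minimum $\theta^*$ exists, and that $U_n(\theta)\sim\theta I(n)$ for $0<\theta<\theta^*$. Moreover $U_n(\theta)\ge\theta I(n)$ for all $\theta$, and $U_n(\theta)=\infty$ for $\theta\ge\theta^*$ and large $n$. Thus $J_n(xI(n))\sim\theta^*(x-1)I(n)$, and Theorem \ref{Thm1} applies. In the Beta case $\lambda(c)-\lambda(c-1)=(c-1)\lambda_{c,2}\ge1$, so $\lambda(b)\ge b-1$ and $\theta^*=1/2$.

\paragraph{Example (ii).} Here $q_{b,j}=b/(j(j+1))$. With
\[ \phi(u):=\sum_{j\ge1}\frac{1-e^{-ju}}{j(j+1)}=(e^u-1)\log\frac1{1-e^{-u}} \]
we have $\phi(u)-1/b\le\Phi_b(1-e^{-u})/b\le\phi(u)$. Therefore $U_n(\theta)\ge(n-1)\phi^{-1}(\theta)$, and for $\theta\le1/8$ the difference is $O(\log n)$. As $u\to0$,
\[ \phi'(u)=\log(1/u)-1+o(1)\ ,\qquad\phi(u)-u\phi'(u)\sim u\ . \]
For $y=xn/\log n$ the function $y\phi(u)-(n-1)u$ is maximal where $\phi'(u)=x^{-1}\log n+o(1)$, that is at $u\sim e^{-1}n^{-1/x}$. Hence $J_n(y)=y(\phi(u)-u\phi'(u))+O(\log n)\sim yu$, as claimed.

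\paragraph{Example (iii).} We have $I(sn)/I(n)\to s^{2-\alpha}$ uniformly in $2/n\le s\le1$. An interval of finite cost satisfies $a\ge(1-\bar p)b$. So $h-1$ such intervals leave uncovered a proportion of at least $(1-\bar p)^{(2-\alpha)(h-1)}-o(1)$. For small $\eta$ an $x$-admissible family therefore needs $h$ intervals with $b_i>r$, and each costs at least $\log\kappa(r)=\log\kappa(n)-O(1)$. Conversely, for $p<\bar p$ close to $\bar p$, the intervals $[(1-p)^in,(1-p)^{i-1}n]$, $1\le i\le h$, are $x$-admissible. Thus $H_n(x)=h\log\kappa(n)+O(1)$. The same holds for $x'$ and $x''$ close to $x$, and $\delta_n\log\kappa(n)=O(1)$.

\paragraph{Example (iv).} Now $\kappa(b)\sim\Lambda(\{0\})b/2$. In the coordinate $s=\log b$ one has to cover a set of length $(1-x+o(1))\log n$. An interval of finite cost with upper endpoint $s$ has length at most $d:=|\log(1-\bar p)|$ and costs at least $s-O(1)$. Any fixed length below $d$ is available at cost $s+O(1)$. It is therefore asymptotically optimal to cover the lowest part, and
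\[ H_n(x)\sim\frac1d\int_0^{(1-x)\log n}s\,ds=\frac{(1-x)^2}{2d}\log^2n\ . \]
The claim follows from Theorem \ref{Thm2} on letting $x',x''\to x$.

\end{document}
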